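\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Exact half-integer persistent flow of repulsive molecules
around a conical intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molecules on a ring that encloses a conical intersection acquire a geometric phase of $\pi$, and mean-field estimates indicate that a nearly flat ring then supports half-integer persistent flow. We treat the full many-body problem for any number of bosons with a dipolar or steeper repulsion of any strength, in a ring potential of arbitrary anisotropy. We prove that the two lowest states lie strictly below all others, and that they combine into a wavefunction that vanishes only at collisions and carries exactly half a quantum of circulation. We also prove that there is always an offset of the trap at which this flow is an exact ground state.
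\end{abstract}

\maketitle

A real internal wavefunction reverses its sign when it is carried around a conical intersection, and the wavefunction for the motion must compensate \cite{HLH,Berry}. Wallis, Gardiner and Hutson \cite{WGH} showed that static fields can place such an intersection at the center of a ring trap for ultracold molecules. They reduced the Gross-Pitaevskii equation to one dimension and compared a flowing and a static trial function at small anisotropy. They concluded that a flow with half-integer angular momentum can be made the ground state by offsetting the trap. A later proposal used optical dressing, again with a mean-field description of the flow \cite{WH}.

The purpose of the present paper is to establish this effect with no mean-field approximation, no trial functions and no restriction on the anisotropy of the trap. The many-body problem raises two difficulties that mean-field theory does not see. Anisotropy allows the gas to tunnel between the two directions of flow, and any resulting splitting leaves a real ground state with no current. In addition, a correlated gas has no single condensate phase, so it is not clear that its circulation is quantized.

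The closest exact results concern independent particles. For one particle on a ring, the oscillation theorem for Hill's equation separates the two lowest antiperiodic levels from the rest \cite{Hill}, and there is a related multiplicity bound for planar annuli \cite{Helffer}. Hard-core bosons with no other interaction reduce to this case \cite{Girardeau}. For interacting rings, Leggett \cite{Leggett} and Waintal {\em et al.} \cite{Waintal} gave bounds on the energy as a function of flux, which do not determine the degeneracy or the nodes at half flux. Tunneling between flows has been studied numerically and in limiting regimes \cite{Hallwood,Nunnenkamp,Cominotti}. Its exact cancellation at special fields is known for a single large spin \cite{Garg}, where it has a topological explanation \cite{Bruno}. Here we extend the oscillation theorem for the lowest pair of levels to an interacting gas, and deduce that such a cancellation always occurs.

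We retain the adiabatic, one-dimensional description of the ring used in Ref.~\cite{WGH}. For $N\ge2$ bosons of mass $M$ at radius $\rho_0$, the Hamiltonian is
\begin{equation}
H=\sum_j\left[-b\,\partial_j^2+V(\phi_j)\right]+\sum_{i<j}W(\phi_i,\phi_j),
\end{equation}
where $b=\hbar^2/2M\rho_0^2$, $\partial_j=\partial/\partial\phi_j$ and
\begin{equation}
W(\phi,\phi')=\frac{C(\phi,\phi')}{|\sin\frac12(\phi-\phi')|^{n}},\qquad n\ge3 .
\end{equation}
Dipoles perpendicular to the ring give $n=3$, and a van der Waals repulsion gives $n=6$. The functions $V$ and $C$ are periodic and real analytic, and $C$ is symmetric and positive. Neither need be small. We require only the convexity condition
\begin{equation}
\partial_\phi\partial_{\phi'}W<0\qquad(\phi\ne\phi').
\label{convex}
\end{equation}
This holds for constant $C$, and also permits considerable angle dependence. For $C=\gamma(\phi)\gamma(\phi')$, differentiation gives $\partial_\phi\partial_{\phi'}W/W\le\max|\gamma'/\gamma|^2-n/4$, so $|\gamma'/\gamma|<\sqrt n/2$ is sufficient.

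Wavefunctions of finite energy vanish when two molecules meet, so an additional repulsive contact interaction has no effect. We may therefore work with configurations $x=(\phi_1,\dots,\phi_N)$ in the convex region
\[
D=\{\phi_1<\dots<\phi_N<\phi_1+2\pi\}.
\]
One net circuit of the ring takes $x$ to $\sigma x=(\phi_2,\dots,\phi_N,\phi_1+2\pi)$, and the geometric phase imposes
\begin{equation}
\Psi(\sigma x)=-\Psi(x).
\label{anti}
\end{equation}
Scalar products are taken over one period of $\sigma$. The levels $E_1\le E_2\le\cdots$ have real orthonormal eigenfunctions $\Psi_1,\Psi_2,\dots$, which are analytic in $D$ and tend to zero at its boundary.

We shall prove the following for every such $N$, $V$ and $C$.

(i) The lowest two states are always isolated: $E_2<E_3$.

(ii) The function $(\Psi_1+i\Psi_2)/\sqrt2=R\,e^{iS}$ has no zero in $D$. With a suitable sign for $\Psi_2$,
\begin{equation}
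\partial_jS\ge0\ \text{ for all }j,\qquad S(\sigma x)-S(x)=\pi .
\label{flow}
\end{equation}
Thus no molecule has a backward flow velocity in any configuration, and the circulation is exactly half the usual quantum $2\pi\hbar/M$.

(iii) Offsetting a harmonic trap adds $-v_1\cos\phi-v_2\sin\phi$ to $V$. There is always an offset $\bm v$ for which $E_1=E_2$. The flow in (ii) and its time reverse then span the ground level, and they persist indefinitely.

(iv) No offset is needed if $H$ has $k$-fold rotational symmetry and $k$ does not divide $N$. With full rotational symmetry, the ground states have angular momentum $\pm N\hbar/2$.

The derivation has three stages. We first represent the paths of the molecules by integer heights and obtain an inequality for $2\times2$ determinants of the propagator. This gives (ii), and an examination of when the determinant can vanish gives (i). A winding number then gives (iii) and (iv).

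Consider a finite graph with an integer height $h_v$ at each vertex. Each edge $uv$ allows just two consecutive values of $h_u-h_v$, with arbitrary positive weights. Some vertices are pinned at heights $z$, and every free vertex is joined by a path to a pinned one. For $\alpha_v\ge0$ with $\alpha=\sum_v\alpha_v<\pi$, define
\begin{equation}
Z(z)=\sum_{\text{free heights}}e^{i\sum_v\alpha_vh_v}\prod_{\rm edges}(\text{weight}).
\end{equation}
We call $z$ feasible if the sum is not empty. We claim that $Z(z)\ne0$ for feasible $z$, and that its phase $\theta(z)$, continued from $\alpha=0$, is nondecreasing in $z$. All inequalities between vectors are componentwise. Raising every height by one adds $\alpha$ to the phase, so the claim implies
\begin{equation}
0\le\theta(z')-\theta(z)\le\alpha\quad\text{for }z\le z'\le z+1 .
\label{phase}
\end{equation}

We use induction on the number of free vertices, borrowing the control of angles from Barvinok \cite{Barvinok} and the splitting of vertices from Weitz \cite{Weitz}. Edges between pinned vertices contribute only positive factors, and the $\alpha_v$ at pinned vertices add a nondecreasing term to $\theta$. Both may be dropped, which also settles the case with no free vertices. Next we replace each pinned vertex by independent copies, one for each of its edges. This only generalizes the claim.

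A pinned vertex $u$ now has a single neighbor $v$, so
\begin{equation}
Z=w_0Y_k+w_1Y_{k+1},\qquad w_0,w_1>0 .
\end{equation}
Here $k-z_u$ is a constant, and $Y_k$ is the sum with $u$ removed and $v$ pinned at $k$. By induction, the phases of feasible $Y_k$ are nondecreasing in $k$, in steps of at most $\alpha<\pi$. The two terms therefore cannot cancel, and $\theta$ lies between the phases of those that are present. Raising $z_u$ by one replaces $(Y_k,Y_{k+1})$ by $(Y_{k+1},Y_{k+2})$, so it cannot lower $\theta$.

It remains to join feasible $z\le z'$ by feasible unit steps. Allowed height configurations are closed under addition of constants and under pointwise minima and maxima. We may thus extend $z$ and $z'$ to allowed $h\le h'$. By passing through $\min(h+k,h')$ for $k=0,1,\dots$, we may also assume $h'\le h+1$. For each pinned $u$ with neighbor $v$, put $z''_u=z_u$ if $h'_v=h_v$. Otherwise let $z''_u$ be the one value compatible with both $h_v$ and $h_v+1$. Then $z\le z''\le z'$. Every vector between $z$ and $z''$ is compatible with the free heights of $h$, and every vector between $z''$ and $z'$ with those of $h'$. This completes the induction.

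To apply this result, let $\mathcal T$ be the set of finite products of two kinds of operator. The first is $e^{-tH'}$ with $t\ge0$, where $H'$ is $H$ plus any smooth pair potential that preserves Eq.~(\ref{convex}). The second is multiplication by $\prod_j[1+U(\phi_j)]$, with $U>-1$ continuous and periodic.

We approximate $T\in\mathcal T$ by random walks on a ring of $L\ge3$ sites, with spacing $a=2\pi/L$ and time step $\delta=a^2/8b$. At each step, each integer position $m_j$ increases by 0 or 1 with equal probability. After $\tau$ steps it represents the angle $a(m_j-\tau/2)$. Walks that collide are discarded. The others receive a factor $e^{-\delta\mathcal V}$ at each step, where $\mathcal V$ is the total potential energy, and the factors $1+U$ at the appropriate times. At each time we define
\begin{equation}
h_\ell=\sum_j\lceil(m_j-\ell)/L\rceil,\qquad \ell=1,\dots,L,
\end{equation}
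and $h_0=h_L+N$. These heights are nondecreasing in each $m_j$, and $\sigma$ raises them all by one. Noncolliding walks correspond exactly to arrays for which
\begin{gather}
n_\ell=h_{\ell-1}(\tau)-h_\ell(\tau),\qquad h_\ell(\tau+1)-h_\ell(\tau),\nonumber\\
h_{\ell-1}(\tau)-h_\ell(\tau+1)
\label{edges}
\end{gather}
all lie in $\{0,1\}$. These differences count the molecules that occupy, leave and remain at site $\ell$. They are edges of the required type, and all one-body factors can be absorbed into the weights for $n_\ell$.

The pair energy is $\frac12\sum_{\ell\ell'}W_{\ell\ell'}n_\ell n_{\ell'}$. Since $n_\ell^2=n_\ell$, we may give $W_{\ell\ell}$ any value at the cost of a one-body term. The coefficient of $h_\ell h_{\ell'}$ for $\ell\ne\ell'$ is
\[
W_{\ell+1,\ell'+1}-W_{\ell+1,\ell'}-W_{\ell,\ell'+1}+W_{\ell\ell'} .
\]
For nonadjacent sites this is negative by Eq.~(\ref{convex}). For adjacent sites it is negative once $W_{\ell\ell}$ is large enough. The energy is unchanged by a common shift of the heights, so it equals $\sum\kappa_{\ell\ell'}(h_\ell-h_{\ell'})^2$ with $\kappa_{\ell\ell'}>0$, apart from one-body terms and a constant. Each resulting Gaussian weight is a limit of chains of two-valued edges. This follows by truncating Jacobi's product
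\begin{equation}
\sum_kq^{k^2}\zeta^k\propto\prod_{i\ge1}(1+q^{2i-1}\zeta)(1+q^{2i-1}\zeta^{-1}),
\end{equation}
with $q=e^{-\delta\kappa}$ and one edge for each factor. There are only finitely many walks from a given starting point, so this limit may be taken term by term.

We write $x\preceq x'$ if the configurations interlace, meaning $x\le x'\le\sigma x$. Let $K(m,y)$ be the total weight of walks from $m$ to $\sigma^ky$, multiplied by $(-1)^k$ and summed over $k$. If $y\preceq y'$, the heights of $y'$ exceed those of $y$ by one on a set of sites $I$ and agree elsewhere. We restrict the final heights to $h_\ell(y)+k$ outside $I$ and $h_\ell(y)+k'$ on $I$, with $k'-k\in\{0,1\}$. This merges them into two free vertices joined by an edge, and we give each of these $\alpha_v=\alpha/2$. With the initial heights pinned, $Z$ tends to $K(m,y)+iK(m,y')$ as $\alpha\to\pi$. For $m\preceq m'$, Eq.~(\ref{phase}) therefore gives
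\begin{equation}
K(m,y)K(m',y')-K(m,y')K(m',y)\ge0 .
\label{minor}
\end{equation}
The left-hand side is simply zero if either starting point is infeasible or if $y'$ is $y$ or $\sigma y$. For one particle, this is an inequality of the Karlin-McGregor type \cite{KM}.

To state its continuum limit, we write
\[
(f_1\wedge f_2)(x,x')=f_1(x)f_2(x')-f_2(x)f_1(x'),
\]
let $T$ act on both factors, and use the scalar product $\langle a_1\wedge a_2|f_1\wedge f_2\rangle=\det\langle a_i|f_j\rangle$. Take continuous $g_1,g_2\ge0$ of compact support in $D$, such that $x\preceq x'$ whenever $g_1(x)g_2(x')>0$. Put $G_i=\sum_k(-1)^kg_i\circ\sigma^k$, and call $B=G_1\wedge G_2$ an interlacing pair. As $L\to\infty$, the walks converge to Brownian motion by Donsker's theorem. Their weight is bounded, and is continuous at almost every Brownian path, because a path that touches the boundary of $D$ almost surely crosses it. The Feynman-Kac formula and Eq.~(\ref{minor}) thus give
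\begin{equation}
\langle B|T|B'\rangle\ge0
\label{positive}
\end{equation}
for all interlacing pairs $B$, $B'$ and all $T\in\mathcal T$.

Let $\Pi$ project onto the lowest level, $E_1+E_2$, of the antisymmetric two-copy system. It is the limit of $e^{t(E_1+E_2)}e^{-tH}\otimes e^{-tH}$, so factors of $\Pi$ may be inserted in Eq.~(\ref{positive}). Let $\mathcal A$ be the closure of the set of nonzero vectors $\Pi TB$, normalized to unity. This set is compact. It is not empty, because the analytic function $\Psi_1\wedge\Psi_2$ cannot vanish on all interlacing configurations. Each $A\in\mathcal A$ is a limit of single wedge products, so $A=a_1\wedge a_2$ with orthonormal real eigenfunctions of energies $E_1$ and $E_2$. By Eq.~(\ref{positive}),
\begin{equation}
A(x,x')\ge0\quad\text{for }x\preceq x' .
\label{Apos}
\end{equation}

Suppose that $a_1$ and $a_2$ both vanish at $x_0\in D$. By analyticity, there are points $x'$ and $x''$ strictly between $x_0$ and $\sigma x_0$ at which the vectors $(a_1,a_2)$ are linearly independent. Near $x_0$, both $A(x,x')$ and $A(x,x'')$ are nonnegative, and $a_1$ and $a_2$ are linear combinations of them. Their sum $G$ therefore satisfies $|a_i|\le{\rm const}\times G$, and the Schr\"odinger equation gives $|\nabla^2G|\le{\rm const}\times G$. Since $G(x_0)=0$, the strong maximum principle makes $G$, and hence $a_1$, vanish near $x_0$. This is impossible.

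We may thus write $a_1+ia_2=\sqrt2\,R\,e^{iS}$ with $R>0$ throughout $D$. Equation (\ref{Apos}) states that $\sin[S(x')-S(x)]\ge0$ for $x\preceq x'$, so $\partial_jS\ge0$. Along the straight line from $x$ to $\sigma x$, the increase in $S$ cannot pass $\pi$, and by Eq.~(\ref{anti}) it ends at an odd multiple of $\pi$. This proves Eq.~(\ref{flow}) for every member of $\mathcal A$, and (ii) will follow from (i).

To prove (i), suppose that $E_2=E_3$. We first construct a determinant that is nonnegative on $\mathcal T$ but vanishes at $T=1$. We need independent real eigenfunctions $f_1$ and $f_2$, of energies $E_1$ and $E_2$, with two properties: for every $A\in\mathcal A$, $\langle A|f_1\wedge f_2\rangle\ge0$, and $f_1$ is not orthogonal to both $a_1$ and $a_2$. If $E_1<E_2$, any member of $\mathcal A$ will serve, with $f_1=\Psi_1$. If $E_1=E_2$, we take $f_1=\sum_i\Psi_i(x)\Psi_i$ and $f_2=\sum_i\Psi_i(x')\Psi_i$, summed over the ground level, with $x\preceq x'$ chosen so that some $A(x,x')\ne0$. The two properties then follow from Eq.~(\ref{Apos}) and the absence of common zeros.

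By assumption there is a third independent eigenfunction $f_3$ of energy $E_2$. We replace $f_2$ by $f_2\cos\vartheta+f_3\sin\vartheta$. The minimum of $\langle A|f_1\wedge f_2\rangle$ over $\mathcal A$ is nonnegative at $\vartheta=0$ and nonpositive at $\vartheta=\pi$. We fix an angle at which it is zero, and a minimizing $A=a_1\wedge a_2$. For every $T\in\mathcal T$, $\Pi T^\dagger A$ is a nonnegative multiple of a member of $\mathcal A$. The matrix elements $T_{ij}=\langle a_i|T|f_j\rangle$ therefore satisfy
\begin{equation}
T_{11}T_{22}-T_{12}T_{21}\ge0,
\label{det}
\end{equation}
with equality at $T=1$. We can arrange that, at $T=1$, $T_{11}$ is positive and the other three elements vanish. If $E_1<E_2$, this holds with $a_1=f_1$. Otherwise we rotate $(a_1,a_2)$ until $a_2\perp f_1$ and $T_{11}>0$, and then subtract a multiple of $f_1$ from $f_2$.

Now let $Y$ be any smooth pair potential, summed over pairs. The left-hand side of Eq.~(\ref{convex}) is bounded away from zero, so $T=e^{-t(H+\epsilon Y)}$ belongs to $\mathcal T$ for small $\epsilon$ of either sign. The first-order term in Eq.~(\ref{det}) must vanish, and so
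\begin{equation}
\langle a_2|Y|f_2\rangle=0 .
\label{pair}
\end{equation}

Next we take $T=\prod_j[1+U(\phi_j)]$. The term of degree $d$ in $T_{22}$ is
\[
\int\mu_d(u_1,\dots,u_d)\,U(u_1)\cdots U(u_d)\,du_1\cdots du_d ,
\]
where $\mu_d$ is proportional to the symmetric function $a_2f_2$ integrated over $N-d$ angles. We define $\nu_r$ in the same way for the term of degree $r$ in $T_{12}$. These kernels are continuous and vanish when two arguments coincide. Since $a_2f_2\not\equiv0$, there is a lowest $d\le N$ with $\mu_d\not\equiv0$. Equation (\ref{pair}) requires $d\ge3$.

Let $U$ consist of $d$ narrow peaks, with areas $\epsilon\lambda_1,\dots,\epsilon\lambda_d$, at angles $u_i$ where $\mu_d\ne0$. On taking $\epsilon\to0^+$ and then narrowing the peaks,
\begin{equation}
\epsilon^{-d}T_{22}\to d!\,\mu_d(u)\,\lambda_1\cdots\lambda_d .
\label{leading}
\end{equation}
This can have either sign. If $T_{12}$ has no term of degree below $d$, then $T_{12}T_{21}=O(\epsilon^{d+1})$ and Eq.~(\ref{det}) is violated.

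Otherwise, let $r$ be the lowest degree in $T_{12}$, so that $1\le r<d$. We show below that $\nu_r$ is nonzero on a dense open set. We may then choose the $u_i$ so that it is nonzero on every subset of $r$ of them. The limit $Q(\lambda)$ of $\epsilon^{-r}T_{12}$ contains every product of $r$ distinct $\lambda_i$, and no other terms. Select two terms that differ only by the replacement of $\lambda_1$ with $\lambda_2$. Fix the sign of $\lambda_1$ to make them opposite, and then that of $\lambda_3$ to make Eq.~(\ref{leading}) negative. The second choice does not affect the first. Either term dominates $Q$ when its own variables are large, so $Q$ changes sign along a line segment on which Eq.~(\ref{leading}) stays negative. For narrow peaks and small $\epsilon$, there is consequently a point with $T_{12}=0$, $T_{22}<0$ and $T_{11}>0$. This again violates Eq.~(\ref{det}).

The required property of $\nu_r$ follows by analytic deformation, as in Ref.~\cite{AC}. Let $\xi$ be a trigonometric polynomial of degree $N$ with small coefficients, and let $\mathcal U_\xi$ be the unitary change of variables $\phi_j\to\phi_j+\xi(\phi_j)$. It multiplies $W$ by a factor that is analytic in $\xi$ and uniformly close to 1, even for complex $\xi$. Hence $\mathcal U_\xi H\mathcal U_\xi^{-1}$ continues to an analytic family of type (B), with analytic spectral projectors $P_\xi$ \cite{Kato}. Each eigenfunction equals $P_0\Xi$ for some symmetric antiperiodic trigonometric polynomial $\Xi$, since these are dense. Its image $P_\xi\mathcal U_\xi\Xi$ is thus analytic in $\xi$. It follows that
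\[
\nu_r\bigl(u_1+\xi(u_1),\dots,u_r+\xi(u_r)\bigr)\prod_i[1+\xi'(u_i)]
\]
has a power series in $\xi$ that converges absolutely in $L^1$, and so for almost every $u$ with a fixed radius. The displacements $\xi(u_i)$ at distinct points can be prescribed independently. Therefore $\nu_r$ is analytic on the connected set of ordered distinct angles, and cannot vanish on an open subset. This completes the proofs of (i) and (ii).

We now turn to degeneracy. Consider the equally spaced configurations $x(s)$ with $\phi_j=s+2\pi j/N$, for which $\sigma x(s)=x(s+2\pi/N)$, and define
\begin{equation}
c[\Psi]=\int_0^{2\pi/N}\Psi(x(s))\,e^{-iNs/2}\,ds .
\end{equation}
The integrand is periodic, so rotating $\Psi$ through an angle $\beta$ multiplies $c$ by $e^{-iN\beta/2}$. By Eq.~(\ref{flow}), any nonzero real combination of $\Psi_1$ and $\Psi_2$ has a single sign on some interval $[s_0,s_0+2\pi/N]$, and does not vanish identically there. Its integral against $\sin[N(s-s_0)/2]$ is nonzero, so $c\ne0$.

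If $E_1<E_2$ and $H$ has $k$-fold symmetry, rotation through $2\pi/k$ takes $\Psi_1$ to $\pm\Psi_1$. Then $e^{-i\pi N/k}=\pm1$ and $k$ divides $N$. With full rotational symmetry, $\Psi_1+i\Psi_2$ is an eigenfunction of angular momentum by (i), and its phase advances by $N\pi$ in a complete rotation by (ii). This proves (iv).

For (iii), we first show that $E_1<E_2$ for all $\bm v=v(\cos\beta,\sin\beta)$ with $v$ large. We add a constant so that the offset potential is $v[1-\cos(\phi-\beta)]$, and put $\eta=v^{-2/(2n+3)}$, with energies in units of $b$. Then
\begin{equation}
\eta^{-2}\ll v^{1/2}\ll v^{n/(n+2)}\ll\eta^{-n}\ll v .
\label{scales}
\end{equation}
Let $\Omega$ be the convex region where all $|\phi_j-\beta|<\pi/3$ and all spacings exceed $\eta$, and let $e_1$ and $e_2$ be its lowest Dirichlet levels. Placing the molecules in packets of width and spacing of order $v^{-1/(n+2)}$ gives $E_1\le e_1=O(v^{n/(n+2)})$.

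Since $\log W-\log C$ is convex in $D$, the Hessian of $W$ is bounded below by $-{\rm const}\times W$. The Hessian of the total potential is therefore at least $v/4$ in $\Omega$. For $-\nabla^2+\mathcal V$ on a convex domain, a lower bound $\kappa$ on the Hessian of $\mathcal V$ implies a gap of at least $\sqrt{2\kappa}$, by the log-concavity and variance theorems of Brascamp and Lieb \cite{BL}. Thus $e_2-e_1\ge\sqrt{v/2}$.

Choose a $\sigma$-periodic partition $\chi_0^2+\chi_1^2=1$ with gradients $O(1/\eta)$. Let $\chi_0$ be supported in $\Omega$ and its disjoint images, and equal to 1 when all $|\phi_j-\beta|\le\pi/6$ and all spacings exceed $2\eta$. On the support of $\chi_1$, the potential is at least $c_0\eta^{-n}$ for some $c_0>0$. We apply the identity $H=\sum_i(\chi_iH\chi_i-|\nabla\chi_i|^2)$ to functions $\Psi$ for which $\chi_0\Psi$ is orthogonal to the Dirichlet ground state. The minimax principle and Eq.~(\ref{scales}) give
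\begin{equation}
E_2\ge\min(e_2,c_0\eta^{-n})-O(\eta^{-2})>E_1 .
\end{equation}

This estimate is uniform in $\beta$ and along the linear interpolation from $(V,C)$ to $(0,1)$, which preserves Eq.~(\ref{convex}). On a sufficiently large circle of offsets, $c[\Psi_1]^2$ is therefore well defined, continuous and nonzero throughout the interpolation. At the isotropic end it is proportional to $e^{-iN\beta}$, so its winding number is $-N$ for the original Hamiltonian too. If $E_1<E_2$ held everywhere inside the circle, $c[\Psi_1]^2$ would extend continuously to the disk without zeros and could not wind. This proves (iii).

The degeneracy survives when the molecules can tunnel past one another. Replace $W$ by $\min(W,\Lambda)$, and include a contact repulsion with any fixed continuous dependence on angle. As $\Lambda\to\infty$, the quadratic forms increase to that of $H$, so the compact resolvents converge in norm \cite{Kato}, uniformly on the disk of offsets. By (i), the lowest two states remain isolated for large $\Lambda$. Their span converges uniformly near the line $x(s)$, where the Schr\"odinger equation is unchanged. Hence $c$ remains nonzero on their real combinations and the winding number is still $-N$. For every sufficiently large $\Lambda$, there is thus an offset with an exactly twofold ground level. It contains a state whose mean angular momentum is nonzero and whose phase advances by exactly $\pi$ per molecule when $x(s)$ is rotated once.

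Repulsion alone would not be sufficient for these results. Take two molecules on a flat ring and add $\Delta[1+\cos2(\phi-\phi')]$ to $W$. Equation (\ref{anti}) associates total angular momentum $\pm\hbar$ with relative wavefunctions that are even about the antipodal separation, and zero angular momentum with odd ones. For large $\Delta$ the relative motion has two deep wells, and their tunnel splitting falls below the rotational energy $b/2$. The ground state then carries no current, and at an intermediate $\Delta$ three levels meet.

Our treatment has definite limits. It relies on a high repulsive barrier between molecules, so it does not cover the weakly interacting gas with contact forces alone that was modeled in Ref.~\cite{WGH}. It gives no numerical value for the gap or the offset, and a physical trap must remain adiabatic and one-dimensional at the offset required. An imperfect offset does not, however, destroy the quantization. The flowing state evolves into $\Psi_1+ie^{-i\omega t}\Psi_2$, up to a constant, with $\hbar\omega=E_2-E_1$. By (ii), this has no zero in $D$ unless $\cos\omega t=0$. The circulation thus switches between exactly $+\frac12$ and $-\frac12$ of a quantum, with a period that diverges at the offset in (iii).

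The present Letter has shown that half-integer flow around a conical intersection is an exact property of a correlated gas of repulsive molecules. For any number of molecules and any anisotropy of the ring potential, the two directions of flow span an isolated pair of levels, and a displacement of the trap can cancel the tunneling between them completely.

The intersection enters only through Eq.~(\ref{anti}). The results for the Hamiltonian $H$ therefore hold equally for bosons in half a quantum of synthetic flux, for an odd number of identical fermions around an intersection, and for an even number of identical fermions on an ordinary ring.

\end{document}
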